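\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\frC}{\mathfrak C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
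\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sW}{\mathsf W}
\newcommand{\be}{\mathbf e}
\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\spinc}{$\mathrm{spin^c}$}

\title{The two real Seiberg--Witten Floer homologies agree on all real three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Li's real monopole Floer homology is computed by finite dimensional approximation for every closed real three-manifold $(Y,\iota)$ and every real $\mathrm{spin^c}$ structure. This was known when $H^1(Y;\Z)^{-\iota^*}=0$. In general the approximations form a twisted family over a real Picard torus. We identify its equivariant homology with real monopole Floer homology, in all flavors and with all local coefficients. As a corollary, the unfolded real Floer spectrum computes the Floer homology with fully twisted coefficients.
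\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seiberg--Witten Floer homology of a three-manifold $Y$ can be built by counting trajectories or by finite dimensional approximation. The first method, due to Kronheimer and Mrowka \cite{KM}, applies to every closed oriented $Y$. The second, due to Manolescu \cite{Man}, gives an equivariant stable homotopy type when $b_1(Y)=0$, and Lidman and Manolescu \cite{LM} proved that its Borel homology is monopole Floer homology. When $b_1(Y)>0$, the index of the Dirac family over the Picard torus obstructs a global choice of approximations \cite{KrMa}. Sasahira and Stoffregen \cite{SS} construct a spectrum when this obstruction vanishes. Khandhawit, Lin and Sasahira \cite{KLS} avoid it by passing to the universal cover of the torus, and expect their unfolded spectrum to compute Floer homology with fully twisted coefficients. Following Furuta and Douglas, the general object should be a twisted spectrum over the torus; see \cite{Do,Kh,HM,Mae}.

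Both methods have real versions. Let $\iota$ be an involution of $Y$ and let $\s$ be a real \spinc{} structure. Li \cite{Li} defined the real monopole Floer homology $\HMR^\circ(Y,\iota,\s)$ in general. Konno, Miyazawa and Taniguchi \cite{KMT} defined a $\Z_2$-equivariant homotopy type for rational homology spheres and conjectured that it recovers Li's groups. Miyazawa \cite{Miy} extended their construction to the case
\begin{equation}\label{eq:old}
H^1(Y;\Z)^{-\iota^*}=0,
\end{equation}
and Xiao \cite{Xi} proved the conjecture under this hypothesis. Condition \eqref{eq:old} excludes every non-torsion real \spinc{} structure, as well as the double branched cover of every link of determinant zero. The unfolded construction was recently adapted to the real setting in \cite{Tub}, but we know of no comparison with $\HMR^\circ$ when \eqref{eq:old} fails.

In this paper we remove the hypothesis. In Section \ref{sec:type} we assemble the finite dimensional approximations into a twisted family $\SWF_{\Z_2}(Y,\iota,\s)$ over a torus and define its mod two homology. The construction uses only Conley theory, with no blow-up and no transversality for trajectories. Under \eqref{eq:old} it reduces to the construction of \cite{KMT,Miy}.

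\begin{thm}\label{thm:main}
Let $(Y,\iota)$ be any real three-manifold and let $\s$ be any real \spinc{} structure on it. Write $\SWF_{\Z_2}=\SWF_{\Z_2}(Y,\iota,\s)$. For every local system $M$ of $\F$-vector spaces on the real blown-up configuration space $\mathcal B^\sigma$, in particular for $M=\F$, there are isomorphisms
\begin{align*}
\widecheck{\HMR}_*(Y,\iota,\s;M)&\cong \widetilde H^{\Z_2}_*(\SWF_{\Z_2};M),&
\widehat{\HMR}_*(Y,\iota,\s;M)&\cong c\widetilde H^{\Z_2}_*(\SWF_{\Z_2};M),\\
\overline{\HMR}_*(Y,\iota,\s;M)&\cong t\widetilde H^{\Z_2}_*(\SWF_{\Z_2};M),&
\widetilde{\HMR}_*(Y,\iota,\s;M)&\cong \widetilde H_*(\SWF_{\Z_2};M).
\end{align*}
They are natural in $M$ and commute with the action of $H^*(\mathcal B^\sigma;\F)\supset\F[v]$. Degrees are to be understood as follows.
\begin{enumerate}
\item If $\s$ is torsion, the isomorphisms hold in all degrees and preserve the absolute grading.
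\item If $\s$ is not torsion, $\HMR^\circ$ is cyclically graded and $\SWF_{\Z_2}$ depends on an action window $[-E,E]$. The isomorphisms hold in any given degree once $E$ is large enough.
\end{enumerate}
\end{thm}

The groups on the right are Borel, coBorel, Tate and ordinary homology, and $\widetilde{\HMR}$ is the homology of the cone of $v$. Nothing is assumed about the index of the Dirac family. All four isomorphisms come from one statement about complexes. Let $\Gamma$ be the group of real harmonic gauge transformations that preserve the Chern--Simons--Dirac functional.

\begin{thm}\label{thm:chain}
The cochain complex of the lift of $\SWF_{\Z_2}(Y,\iota,\s)$ to the universal cover of the torus is quasi-isomorphic, over $\F[\Gamma]$, to the finitely supported ``to'' Floer cochain complex of the universal cover of $\mathcal B^\sigma$. If $\s$ is not torsion, the latter is taken in the action window $[-E,E]$.
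\end{thm}

The same proof gives the real form of the expectation in \cite{KLS}.

\begin{cor}\label{cor:unfolded}
If $\s$ is torsion, the unfolded real spectrum of attractor type satisfies
\[\widetilde H_*^{\Z_2}\big(\underline{\SWF}^A_{\Z_2}(Y,\iota,\s);\F\big)\cong \widecheck{\HMR}_*\big(Y,\iota,\s;\F[H^1(Y;\Z)^{-\iota^*}]\big)\]
as relatively graded $\F[v]$-modules.
\end{cor}

There are two difficulties. The first is that the flow moves along the Picard torus, so it does not preserve the spectral subspaces of the Dirac family. We therefore treat the base connection as a frozen parameter. For each value of it, we approximate the flow on the whole Coulomb slice and take the unstable space of a compact attractor. The group $\Gamma$ acts on the resulting family, and raising the spectral cut-off multiplies the family by a vector bundle. Mod two Thom classes then glue the local cochain complexes. The use of attractors comes from \cite{KLS}, the action window from \cite{KrMa}, and the unstable space from Robbin and Salamon \cite{RS}.

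The second difficulty is to compare the two theories in a way that survives this gluing. As in \cite{LM,Xi}, we match zeros and isolated trajectories with their approximations by the inverse function theorem. However, we work with the ``from'' complex. Its generators correspond to cells of the unstable space itself, and these cells are compatible with the twisting. The approximate flow need not be Morse--Smale. The other flavors then follow by algebra, because $\mathcal B^\sigma$ is aspherical. We do not use the main theorems of \cite{LM,Xi}.

\begin{remark}
Theorem \ref{thm:main} holds for every choice of auxiliary data, so the homology of $\SWF_{\Z_2}$ is independent of these data in the stated degrees. We do not prove that the twisted stable homotopy type itself is independent of them, and we do not treat cobordism maps.
\end{remark}

\subsection{Convention}
A real three-manifold is closed, connected and oriented, and carries an orientation preserving involution whose fixed set is a non-empty link. We write $\F$ for the field with two elements and $G=\Z_2$ for the constant gauge group. Cohomology of spaces is sheaf cohomology with coefficients in $\F$. A trajectory of a vector field $\cY$ is a solution of $\dot\gamma+\cY(\gamma)=0$, and it is \emph{complete} if it is defined on $\R$. Two complexes are \emph{quasi-isomorphic} if they are isomorphic in the derived category. Floer groups are not completed.

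\subsection{Organization}
Section \ref{sec:review} collects what we need from Conley theory and from Li's construction. Section \ref{sec:slice} expresses gradings, regularity and the module structure in the Coulomb slice. Section \ref{sec:type} defines $\SWF_{\Z_2}$ and its homology. Section \ref{sec:relate} decomposes it into cells and computes their incidence numbers. The results above are proved in Section \ref{sec:equiv}.

\section{Review}\label{sec:review}

\subsection{The Conley index and unstable spaces}
Let $S$ be a compact isolated invariant set of a local flow on a locally compact metric space, with isolating neighborhood $N$ and Conley index $I(S)$; see \cite{Co}. Following \cite{RS}, we use a model for $I(S)$ that involves no choices. The \emph{unstable space} $\cU(S)$ is the set of germs at $-\infty$ of trajectories that approach $S$. Let $\cU_T$ consist of the germs represented by a trajectory $(-\infty,-T]\to N$. Evaluation at $-T$ identifies $\cU_T$ with a compact subset of $N$, and we give $\cU(S)=\bigcup_T\cU_T$ the direct limit topology.

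Backward half-trajectories in $N$ approach $S$ uniformly. It follows that the topology is independent of $N$, and that the germs which map $(-\infty,-T]$ into the interior of $N$ form an open set. Hence $\cU(S)$ is locally compact. For a hyperbolic zero, it is the unstable manifold with its manifold topology.

\begin{lem}\label{lem:unstable}\leavevmode
\begin{enumerate}
\item If the flow is multiplied by the linear flow of an invertible symmetric operator with negative eigenspace $V$, then $\cU(S\times 0)=\cU(S)\times V$. The same holds in families.
\item If $(S',S'')$ is an attractor--repeller pair in $S$, then $\cU(S')$ is a closed subspace of $\cU(S)$, and $\cU(S'')$ is the complementary open subspace.
\item For a smooth vector field on a manifold, $H_c^*(\cU(S))\cong\widetilde H^*(I(S))$. In a family of vector fields with a common isolating neighborhood, let $\pi$ be the projection of the total unstable space to the parameter space. Then the sheaves $R^q\pi_!\F$ are locally constant.
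\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. For (2), choose isolating neighborhoods $N',N''\subset N$ of $S',S''$. There is a $T$ such that every $\gamma\in\cU_0$ approaching $S'$ maps $(-\infty,-T]$ into $N'$. Otherwise, translating by first exit times and passing to a limit, we would find an orbit in $S$ that starts in $S'$ and meets $\partial N'$. This is impossible for an attractor, so $\cU(S')$ is embedded as a closed subspace. Now let $\gamma$ map $(-\infty,0]$ into the interior of $N''$, and let $\gamma_n\to\gamma$ in $\cU_0$. If infinitely many $\gamma_n$ left $N''$, their last entrance times would tend to $-\infty$. We would find an orbit in $S$ that meets $\partial N''$ and ends in $S''$, which is impossible for a repeller. This proves (2).

For (3), take $N$ to be an isolating block with corners \cite{WY}. Thus $\partial N=N^+\cup N^-$, and the flow enters transversely along $N^+$ and exits transversely along $N^-$. Let $Z\subset N\setminus N^-$ consist of the points whose backward orbit stays in $N$. It is closed in $N\setminus N^-$, with complement $(N^+\setminus N^-)\times[0,1)$. It is open in $\cU(S)$, with complement the product of a compact set and $[0,\infty)$. Both complements have trivial $H_c^*$, so
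\[\widetilde H^*(I(S))=H^*_c(N\setminus N^-)\xrightarrow{\ \cong\ }H_c^*(Z)\xrightarrow{\ \cong\ }H_c^*(\cU(S)).\]
The same block works for nearby parameters, and both maps are defined on total spaces. This gives local constancy.
\end{proof}

The isomorphism in (3) is induced by the map from the one-point compactification of $\cU(S)$ to $N/N^-$ that evaluates a germ at time zero, and sends it to the base point if it has already exited. This map is compatible with attractor maps, and it is equivariant for a $G$-invariant block.

The next lemma is a form of the standard description of the connecting map between two zeros \cite{Fl}. The manifold may have boundary, to which the vector field is then tangent.

\begin{lem}\label{lem:incidence}
Let $x,z\in S$ be hyperbolic zeros with $\cU(z)\cong\R^q$, and let $e\cong\R^{q+1}$ be an invariant open subset of $\cU(x)$. Assume that both are embedded in $\cU(S)$, that their union is locally closed, and that $\cU(z)$ is closed in the union. Suppose that $e$ contains exactly $r<\infty$ orbits of $S$ ending at $z$, and meets the stable manifold of $z$ transversely along them. Then the coboundary $H_c^q(\cU(z))\to H_c^{q+1}(e)$ is multiplication by $r$.
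\end{lem}

\begin{proof}
Evaluation at time zero embeds a small neighborhood $O$ of $z$ in $e\cup\cU(z)$ into the manifold. Let $u$ be a submersion to $\R^q$, defined near $z$, whose zero set is the local stable manifold. For suitable $O$, the set $K=O\cap u^{-1}(0)$ is a star with center $z$ and $r$ open legs. Cup product with the pull-back of the generator of $H^q(\R^q,\R^q\setminus0)$ maps the long exact sequence in $H_c^*$ of $(K,z)$ to that of $(O,O\cap\cU(z))$. By transversality, the class of $z$ goes to the generator of $H^q_c(\cU(z))$, and the class of each leg goes to the generator of $H_c^{q+1}(e)$. In $K$, the coboundary of $z$ is the sum of the legs.
\end{proof}

\subsection{The real Coulomb slice}
Fix an invariant metric on $Y$ and an invariant base connection with harmonic curvature. Let $\tau$ be the real structure on the spinor bundle $\mathbb S$. The real Coulomb slice is
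\[W=(\ker d^*)^{-\iota^*}\oplus C^\infty(\mathbb S)^\tau\subset\Omega^1(Y;i\R)\oplus C^\infty(\mathbb S).\]
Write $W_j$ for its $L^2_j$ completion, and fix $k\ge5$. The real gauge group is the product of two subgroups. The first is $\{e^f: f\circ\iota=-f\}$, which acts freely with slice $W$; we call the projection to the slice $\Pi$. The second is the group $\cG^h$ of real harmonic maps. Evaluation at a chosen fixed point of $\iota$ gives a splitting $\cG^h=G\times H^1(Y;\Z)^{-\iota^*}$. Put
\[\Gamma_0=\{u\in H^1(Y;\Z)^{-\iota^*}:\langle u\cup c_1(\s),[Y]\rangle=0\},\quad \Gamma=G\times\Gamma_0,\quad \cH=\Gamma_0\otimes\R,\quad \mathbb T=\cH/\Gamma_0.\]
We regard $\cH$ as a space of harmonic forms in $W$, on which $\Gamma_0$ acts by translations. Since $c_1(\s)$ is anti-invariant, $\Gamma=\cG^h$ if $\s$ is torsion and $\cG^h/\Gamma\cong\Z$ otherwise.

Fix a large Banach space $\mathcal P$ of real tame perturbations built from cylinder functions \cite[Section 6]{Li}. For $\q\in\mathcal P$, let $\cL_\q$ be the perturbed Chern--Simons--Dirac functional. An element $u\in\cG^h$ changes it by a fixed non-zero multiple of $\langle u\cup c_1(\s),[Y]\rangle$. Its gradient projects to the $\cG^h$-equivariant vector field
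\[\cX=\cX_\q=\Pi_*\operatorname{grad}\cL_\q=(*d,D)+c\]
on $W$. Here $\Pi_*(b,\psi)=(b-d\xi,\psi+\xi\phi)$ at the point $(a,\phi)$, where $\xi=\Delta^{-1}d^*b$. The function $\cL_\q$ strictly decreases along non-constant trajectories. We use two analytic facts.

\begin{itemize}
\item[(A1)] For $j\ge2$ and $0\le i\le j$, the maps $c:W_j\to W_j$ and $\cD c:W_j\to\operatorname{Hom}(W_i,W_i)$ are smooth. Each of their derivatives is bounded on bounded sets and depends continuously on $\q$, uniformly on such sets.
\item[(A2)] Let $\q_n\to\q$, and let $\gamma_n$ be complete trajectories of $\cX_{\q_n}$ along which the drop of $\cL_{\q_n}$ is uniformly bounded. After applying elements of $\cG^h$, a subsequence converges locally uniformly in $W_k$ to a trajectory of $\cX_\q$.
\end{itemize}

The bounds in (A1) for $\q:L^2_j\to L^2_j$ hold once the weights in the norm of $\mathcal P$ are large enough \cite[Proposition 2.2]{KLS}, and we assume this. The operator $\cD\q$ and its derivatives are symmetric, so duality and interpolation give the bounds on $L^2_i$. The other terms are handled by Sobolev multiplication. Statement (A2) is the compactness theorem \cite[Theorem 10.7.1]{KM}, \cite[Section 6.6]{Li}. Its proof uses the perturbation through the tameness bounds, which are uniform along a convergent sequence; compare \cite[Section 11.6]{KM}.

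\subsection{Real monopole Floer homology}
Let $W^\sigma$ be the space of triples $(a,s,\phi)$ with $(a,\phi)\in W$, $s\ge0$ and $\|\phi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. For a $G$-equivariant vector field $\cY=(\cY^0,\cY^1)$ on $W$, let $\partial_\psi$ denote the derivative in the spinor variable, and put
\[L=\int_0^1\partial_\psi\cY^1(a,rs\phi)\,dr,\qquad \Lambda=\langle\phi,L\phi\rangle/\|\phi\|^2.\]
The blow-up of $\cY$ is
\begin{equation}\label{eq:blowup}
\cY^\sigma(a,s,\phi)=\big(\cY^0(a,s\phi),\ \Lambda s,\ L\phi-\Lambda\phi+(\|\phi\|^2-1)\phi\big).
\end{equation}
The last term vanishes on $W^\sigma$. We include it in order to regard $\cY^\sigma$ as a vector field on the linear space $W\oplus\R$, after modifying the denominator of $\Lambda$ near $\phi=0$. Near the unit sphere we have $\frac d{dt}\|\phi\|^2=-2(\|\phi\|^2-1)\|\phi\|^2$. So a complete trajectory that stays near the sphere lies on it. The radial direction is stable, and affects neither indices nor surjectivity.

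The space $W^\sigma$ is the contractible universal cover of $\mathcal B^\sigma=W^\sigma/\cG^h$. The zeros of $\cX^\sigma$ in $W^\sigma$, and the trajectories between them, are the lifts of Li's critical points and trajectories. We recall the following from \cite[Sections 7--11]{Li}, which follows \cite[Sections 12--22]{KM}.

\begin{itemize}
\item[(F1)] A perturbation is \emph{admissible} if all zeros are non-degenerate, all moduli spaces are regular, and there are no reducible zeros when $\s$ is not torsion. The first two conditions hold on a dense subset of $\mathcal P$, and the third is open by (A2). For admissible $\q$, the field $\cX$ has finitely many zeros modulo $\cG^h$. At a reducible zero, $L$ is self-adjoint with simple non-zero spectrum, and the zeros of $\cX^\sigma$ above it are the unit eigenvectors. The zeros of $\cX^\sigma$ thus fall into the irreducible ones $\frC^o$, the reducible ones $\frC^s$ with $\Lambda>0$, and the reducible ones $\frC^u$ with $\Lambda<0$.
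\item[(F2)] The zeros in $W^\sigma$ have a relative $\Z$-grading $\gr$, which $u\in\cG^h$ shifts by $\pm\frac12\langle u\cup c_1(\s),[Y]\rangle$. A non-constant trajectory strictly lowers $\gr$, except that one from $\frC^s$ to $\frC^u$ may preserve it. Trajectories leaving $\frC^s$ or entering $\frC^u$ are reducible. A non-constant reducible trajectory strictly lowers $\overline{\gr}$, which equals $\gr$ on $\frC^s$ and $\gr-1$ on $\frC^u$.
\item[(F3)] Let $C^o,C^s,C^u$ be the $\F$-vector spaces with these bases. The maps $\partial^o_o,\partial^o_s,\partial^u_o,\partial^u_s$ count trajectories that lower $\gr$ by one. The maps $\bar\partial^\bullet_\bullet$ count reducible trajectories that lower $\overline\gr$ by one. They define complexes $\check C=C^o\oplus C^s$, $\hat C=C^o\oplus C^u$ and $\bar C=C^s\oplus C^u$ of free $\F[\cG^h]$-modules, with differentials $\bar\partial$ and
\[\check\partial=\begin{pmatrix}\partial^o_o&\partial^u_o\bar\partial^s_u\\ \partial^o_s&\bar\partial^s_s+\partial^u_s\bar\partial^s_u\end{pmatrix},\qquad
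\hat\partial=\begin{pmatrix}\partial^o_o&\partial^u_o\\ \bar\partial^s_u\partial^o_s&\bar\partial^u_u+\bar\partial^s_u\partial^u_s\end{pmatrix}.\]
There is a chain map $j:\check C\to\hat C$ whose cone is homotopy equivalent to a shift of $\bar C$.
\end{itemize}

The statements in (F3) hold on the universal cover because the underlying identities are proved one homotopy class of paths at a time. A local system on $\mathcal B^\sigma$ is an $\F[\cG^h]$-module $M$, and $\HMR^\circ(Y,\iota,\s;M)$ is the homology of $C^\circ\otimes_{\cG^h}M$.

\section{Real monopole Floer homology in the Coulomb slice}\label{sec:slice}

\subsection{Semilinear vector fields}
Let $\ell$ be an invertible self-adjoint operator with compact resolvent, and let $\sW_j$ be the associated scale of Hilbert spaces. A \emph{semilinear field} is a map $\cY=\ell+f$ such that, for all $j\ge k$, the map $f:\sW_j\to\sW_j$ is smooth and has each derivative bounded on bounded sets. We write $\cY_n\to\cY$ if these bounds are uniform in $n$ and $f_n\to f$ as maps $\sW_{j+1}\to\sW_j$, with all derivatives, uniformly on bounded sets.

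On $W$ we take $\ell=(*d+\epsilon,D-\epsilon)$ for a small $\epsilon>0$, and on $W\oplus\R$ we take $\ell\oplus1$. By (A1), $\cX$ and $\cX^\sigma$ are semilinear. By \eqref{eq:blowup}, $\cY_n\to\cY$ implies $\cY_n^\sigma\to\cY^\sigma$.

Put $\cE=L^2(\R;\sW_{k+1})\cap L^2_1(\R;\sW_k)$ and $\cF=L^2(\R;\sW_k)$. Let $A$ differ from $\ell$ by a bounded operator on $\sW_k$. We call $A$ \emph{hyperbolic} if it has no imaginary eigenvalue. By the Fourier transform, this is equivalent to the invertibility of $\partial_t+A:\cE\to\cF$. For a path $A(t)$ with hyperbolic limits, $\partial_t+A(t)$ is Fredholm. Its index is additive and depends only on the limits, so it has the form
\[m(A(-\infty))-m(A(+\infty)),\qquad\text{where we normalize } m(\ell)=0.\]
Thus $m$ is the Morse index relative to $\ell$. Hyperbolicity and $m$ are stable under perturbations that are small as operators $\sW_{k+1}\to\sW_k$. For a hyperbolic zero $x$ of $\cY$, put $m(x)=m(\cD_x\cY)$.

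\subsection{Hessians and gradings}
Under \eqref{eq:old}, the following proposition is contained in \cite[Section 3]{Xi}.

\begin{prop}\label{prop:slice}
Let $\q$ be admissible.
\begin{enumerate}
\item All zeros of $\cX$ and $\cX^\sigma$ are hyperbolic, and on the latter $m$ agrees with the relative grading $\gr$.
\item Let $\gamma$ be a trajectory counted by one of the maps $\partial^\bullet_\bullet$. Then $\partial_t+\cD_\gamma\cX^\sigma:\cE\to\cF$ is onto, with kernel $\R\dot\gamma$. The same holds for trajectories counted by $\bar\partial^\bullet_\bullet$, with $\cX^\sigma$ restricted to $\{s=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For an anti-invariant function $\xi$, let $\mathbf d\xi=(-d\xi,0,\xi\phi)$. Along $W^\sigma$, the tangent space of the blown-up space of all real configurations is $TW^\sigma\oplus\operatorname{im}\mathbf d$, and $\Pi_*$ is the projection to the first summand. The relative grading is the index of $\partial_t+\widehat{\mathrm{Hess}}$ along a path. The extended Hessian acts on triples $(w,\xi,\alpha)$, where $w+\mathbf d\xi$ is a tangent vector and $\alpha$ is an anti-invariant function. At a zero, the linearized gradient kills $\operatorname{im}\mathbf d$, so
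\[\widehat{\mathrm{Hess}}(w,\xi,\alpha)=\big(\cD\cX^\sigma w,\ \alpha+R_1w,\ (\Delta+s^2|\phi|^2)\xi+R_2w\big)\]
for some operators $R_1,R_2$. The extended Hessian is invertible with real spectrum there \cite[Section 7.3]{Li}, so $\cD\cX^\sigma$ is hyperbolic. The claim for $\cX$ follows from this and (F1).

At every point of $W^\sigma$, the extended Hessian differs by a term of order zero from the operator $(w,\xi,\alpha)\mapsto(\cD\cX^\sigma w,\alpha,\Delta\xi)$. At a zero, the linear interpolation between the two is block triangular. Its $(\xi,\alpha)$-block is hyperbolic throughout, because $\Delta$ is positive on anti-invariant functions. At the end of the interpolation this block is constant along the path, so it contributes no index. This proves (1).

The four-dimensional equation is $\mathfrak F(\gamma,\alpha)=\dot\gamma+\mathbf d\alpha+(\operatorname{grad}\cL_\q)^\sigma(\gamma)=0$. For every pair $(\gamma,\alpha)$ we have
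\[\Pi_*\mathfrak F(\gamma,\alpha)=\partial_t(\Pi\gamma)+\cX^\sigma(\Pi\gamma).\]
A trajectory in $W^\sigma$ solves $\mathfrak F=0$ for a unique $\alpha$. Linearizing there gives $\Pi_*\circ\cD\mathfrak F=(\partial_t+\cD_\gamma\cX^\sigma)\circ\Pi_*$. By regularity, $\cD\mathfrak F:L^2_1\to L^2$ is onto, so $\partial_t+\cD_\gamma\cX^\sigma$ is onto $L^2$. Bootstrapping with (A1) shows that it maps $\cE$ onto $\cF$. Its index is one by (1), so its kernel is $\R\dot\gamma$. Reducible moduli spaces are regular inside the boundary, and the same argument applies to them. The $s$-direction has eigenvalue $\Lambda$, so the index inside the boundary is given by $\overline\gr$.
\end{proof}

From now on we normalize $\gr=m$. Suppose that $\s$ is torsion and that $(Y,\iota,\s)$ bounds a real \spinc{} manifold $Z$. Let $\gr(Z,x)$ be the expected dimension of the moduli space on $Z$ with limit $x$. We use the formula of \cite[Section 2.3]{Xi} for the absolute grading:
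\[\gr^{\mathbb Q}(x)=-\gr(Z,x)+\tfrac18\big(c_1^2-\sigma(Z)\big)+b^1_{-\iota^*}(Z)-b^+_{-\iota^*}(Z).\]
By additivity, $\gr(Z,x)+m(x)$ is the index of the linear problem on $Z$ whose Coulomb part on the end is $\partial_t+\ell$. Our choice of $\ell$ allows harmonic forms as limits and excludes harmonic spinors. By \cite{APS}, this index is $\operatorname{ind}_{\mathbb C}D^++b^1_{-\iota^*}(Z)-b^+_{-\iota^*}(Z)$. Therefore
\begin{equation}\label{eq:absolute}
\gr^{\mathbb Q}=m-n^R,\qquad n^R=\operatorname{ind}_{\mathbb C}D^+-\tfrac18\big(c_1^2-\sigma(Z)\big).
\end{equation}
The number $n^R$ can be computed from any \spinc{} bounding manifold, real or not. We take \eqref{eq:absolute} as the definition when no real one is given. If $\s$ is not torsion, we put $n^R=0$.

\subsection{The module structure}
The ring $H^*(\mathcal B^\sigma;\F)=H^*(\cG^h;\F)$ is generated in degree one, and $v$ is the projection $\cG^h\to G$. For $\xi\in H^1(\cG^h;\F)$, let $u\in\cG^h$ act on $\F_\xi=\F[\varepsilon]/\varepsilon^2$ by $1+\xi(u)\varepsilon$.

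\begin{lem}\label{lem:algebra}\leavevmode
\begin{enumerate}
\item The class $\xi$ acts on $\HMR^\circ(Y,\iota,\s;M)$ as the connecting map of $0\to M\to M\otimes\F_\xi\to M\to0$. The cone of $\xi$ is the Floer complex with coefficients in $M\otimes\F_\xi$.
\item The map $j:\check C\to\hat C$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The action of $\xi$ counts zeros of a generic section of the corresponding real line bundle along the trajectories in (F3). The section trivializes the bundle at the critical points, and the number of its zeros along a trajectory is, modulo two, the holonomy in these trivializations. The formulas for the action \cite[Section 25.3]{KM}, \cite[Section 13]{Li} combine these counts by applying the Leibniz rule to the matrices in (F3). So the action is the coefficient of $\varepsilon$ in the differential with coefficients in $M\otimes\F_\xi$. This proves (1).

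For (2), we show that $\bar C$ is acyclic. We may assume that $\s$ is torsion. Filter $\bar C$ by the finitely many critical values. Over a reducible zero of $\cX$, the generators are the unit eigenvectors $\pm\phi_i$, $i\in\Z$. The linear flow on the sphere has exactly one trajectory from each of $\pm\phi_i$ to each of $\pm\phi_{i-1}$. The associated graded complex is thus a sum of copies of the doubly infinite complex $\cdots\to\F[G]\to\F[G]\to\cdots$ in which every map is the norm. That complex is exact.
\end{proof}

\section{The real Floer homotopy type over the Picard torus}\label{sec:type}

\subsection{Convergence of trajectories}
In this subsection, $\cY_n\to\cY$ are semilinear fields.

\begin{lem}\label{lem:local}
Let $\gamma_n$ be complete trajectories of $\cY_n$ that are bounded in $\sW_k$ on each bounded interval, uniformly in $n$. Then $\gamma_n$ and $\dot\gamma_n$ satisfy such bounds in every $\sW_j$, and a subsequence converges locally uniformly in every $\sW_j$ to a trajectory of $\cY$.
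\end{lem}

\begin{proof}
The operator $\partial_t+\ell$ is an isomorphism from $L^2(\sW_{j+1})\cap L^2_1(\sW_j)$ to $L^2(\sW_j)$. Using cut-off functions, a bound on $\gamma_n$ in $\sW_j$ gives local $L^2$ bounds on $\gamma_n$ in $\sW_{j+1}$ and on $\dot\gamma_n$ in $\sW_j$. The differentiated equation then gives a local $L^2$ bound on $\dot\gamma_n$ in $\sW_{j+1}$. So $\gamma_n$ is locally bounded in $\sW_{j+1}$. Now use induction and the Arzel\`a--Ascoli theorem.
\end{proof}

Let $N\subset\sW_k$ be closed. If $N$ is unbounded, we assume that trajectories of the $\cY_n$ in $N$ can only reach a bounded set from a bounded set in bounded time, forward or backward. A \emph{Morse decomposition} of $\cY$ in $N$ is a locally finite family of disjoint compact sets $K_\alpha\subset N$, each a union of complete trajectories, with \emph{heights} $h_\alpha$ taking finitely many values. We require that every complete trajectory in $N$ either lies in one $K_\alpha$, or is a \emph{connection} running from some $K_\alpha$ to some $K_{\alpha'}$ of smaller height. Connections generate a partial order, in which $\alpha'<\alpha$. Fix a locally finite family of disjoint closed bounded neighborhoods $O_\alpha$ of the $K_\alpha$.

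\begin{lem}\label{lem:broken}
Let $\gamma_n$ be complete trajectories of $\cY_n$ in $N$, such that the points $\gamma_n(0)$ are bounded and lie outside the interiors of all $O_\alpha$. After passing to a subsequence, there are a number $T$, times $t_n^1<\dots<t_n^r$, and connections $\gamma^i$ from $K_{\alpha_{i-1}}$ to $K_{\alpha_i}$, with the following properties. The translates $\gamma_n(t_n^i+\cdot)$ converge locally to $\gamma^i$, and $\gamma_n$ maps the successive components of $\R\setminus\bigcup_i[t_n^i-T,t_n^i+T]$ into $O_{\alpha_0},\dots,O_{\alpha_r}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}, a subsequence converges locally to a trajectory, which must be a connection. It lies in the interior of some $O_\alpha$ for $t\ge T$. Pass to a subsequence again. Either every $\gamma_n$ stays in this interior for $t\ge T$, or the first exit times tend to infinity. In the second case, the translates by these times subconverge to a connection starting at $K_\alpha$, and we repeat the argument. Heights decrease, so the process stops. The same argument applies backward in time.
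\end{proof}

Suppose that $N$ is bounded. Let $K^n_\alpha$ be the union of the complete trajectories of $\cY_n$ in $N\cap O_\alpha$. Arguing by contradiction, the two lemmas give the following statements for large $n$.
\begin{itemize}
\item[(B1)] The set $K^n_\alpha$ lies in any given neighborhood of $K_\alpha$. These sets form a Morse decomposition of $\cY_n$ in $N$, and a connection from $K^n_\alpha$ to $K^n_{\alpha'}$ exists only if $\alpha'<\alpha$. Such a connection stays close to a chain of connections of $\cY$ from $K_\alpha$ to $K_{\alpha'}$, together with the Morse sets in that chain.
\item[(B2)] The domain of each complete trajectory in $N$ splits into a bounded number of intervals, each of which has bounded length or is mapped into one $O_\alpha$. The bounds are independent of $n$.
\end{itemize}

\subsection{Finite dimensional approximations}\label{sub:approx}
Choose $E>0$ such that $\pm E$ are not critical values of $\cL_\q$. If $\s$ is torsion, we require that $(-E,E)$ contains all critical values. Let $S$ be the union of the complete trajectories of $\cX$ on which $|\cL_\q|\le E$. For such trajectories, the gauge transformations in (A2) lie in finitely many cosets of $\Gamma$. Hence $S/\Gamma$ is compact.

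Let $N$ be the intersection of $\{|\cL_\q|\le E\}$ with the $\Gamma$-orbit of a closed ball in $W_k$, so large that $S$ is interior to $N$. The $\cH$-component of $\cX$ is bounded on $N$, and a subset of $N$ with bounded $\cH$-component is bounded. So Lemma \ref{lem:broken} applies to $N$, for $\cX$ and for sequences $\cX_{\q_n}$ with $\q_n\to\q$.

\begin{definition}
The perturbation $\q$ is \emph{good} if $\cX$ has a Morse decomposition $\{K_\alpha\}$ in $N$ by $G$-invariant sets that are permuted by $\Gamma_0$, preserving heights. If $\s$ is not torsion, we also require that there are no reducible zeros.
\end{definition}

Such a decomposition exists whenever there are finitely many zeros modulo gauge, which is the condition used in \cite{KLS}. One takes the $G$-orbits of zeros, with heights given by $\cL_\q$. Under \eqref{eq:old} every perturbation is good, including $\q=0$, since one can take the single Morse set $S$.

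Fix a good $\q$ and a decomposition. The group $\Gamma_0$ permutes the indices freely, with finitely many orbits. Let $S_\alpha$ be the union of the trajectories in $S$ that start in some $K_{\alpha'}$ with $\alpha'\le\alpha$. Lemma \ref{lem:broken} shows that the trajectories leaving a given Morse set form a bounded set. So only finitely many indices lie below $\alpha$, and the same lemma shows that $S_\alpha$ is compact. Since there are finitely many orbits, only finitely many indices lie above $\alpha$. We make the following choices, equivariantly for $\Gamma$.
\begin{itemize}
\item Closed bounded neighborhoods $N_\alpha\subset N$ of $S_\alpha$ and disjoint closed neighborhoods $O_\alpha\subset N_\alpha$ of $K_\alpha$, such that $N_\alpha\cap O_{\alpha'}=\emptyset$ unless $\alpha'\le\alpha$.
\item Non-empty compact convex sets $B_\alpha\subset\cH$, such that $B_\alpha\subset B_{\alpha'}$ whenever $\alpha'\le\alpha$. These exist by downward induction on the height.
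\end{itemize}
For a finite lower set $J$ of indices, put $S_J=\bigcup_{\alpha\in J}S_\alpha$ and $N_J=\bigcup_{\alpha\in J}N_\alpha$. For $\beta\in\cH$, the set $J(\beta)=\{\alpha:\beta\in B_\alpha\}$ is a finite lower set, and $J(\beta')\subset J(\beta)$ for $\beta'$ near $\beta$.

Let $l_\beta=(*d,D_\beta)$, where $D_\beta$ is the Dirac operator of the base connection plus $\beta$. Let $W^\mu_\beta$ be the sum of its eigenspaces with eigenvalues in $(-\mu,\mu)$. Fix a smooth function $\chi$ that is supported in $(-1,1)$ and equals one near zero. For $p=(\beta,\lambda)$, set
\[\chi_p=\chi(l_\beta/\lambda),\qquad \cX_p=l_\beta+\chi_p\circ(\cX-l_\beta)\circ\chi_p.\]
Since $\chi_p$ is the identity on harmonic forms, this family is equivariant for the diagonal action of $\Gamma$ on $\cH\times W$. For bounded $\beta$, the operators $\chi_p$ are uniformly bounded on each $W_j$, and $1-\chi_p:W_{j+1}\to W_j$ has norm $O(1/\lambda)$. So $\cX_p\to\cX$ when $\lambda\to\infty$ with $\beta$ bounded.

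A bounded complete trajectory of $\cX_p$ lies in $W^\lambda_\beta$, because its other components solve a hyperbolic linear equation. Let $S^p_J$ be the union of the complete trajectories of $\cX_p$ in $N_J$. By Lemma \ref{lem:local} and (B1), for large $\lambda$ and any $\mu\ge\lambda$ it is a compact isolated invariant set in $W^\mu_\beta$, and $S^p_{J'}$ is an attractor in it for each lower set $J'\subset J$. As $\mathbb T$ is compact, we can fix $\lambda$ so that this holds for all $\beta$, for all sets $J(\beta')$ with $\beta'$ near $\beta$, and also for every larger value of $\lambda$.

For $\mu\ge\lambda$, let $U_\mu\subset\cH$ be the open set where $\pm\mu$ are not eigenvalues of $l_\beta$. Over it the spaces $W_\beta^\mu$ form a vector bundle. Define
\[X_\mu=\bigcup_{\beta\in U_\mu}\{\beta\}\times\cU\big(S^p_{J(\beta)}\subset W_\beta^\mu\big).\]
To topologize this set, take a small compact neighborhood $B$ of a point $\beta_0$, and form the unstable space of the family $\{S^p_{J(\beta_0)}\}_{\beta\in B}$. By Lemma \ref{lem:unstable}(2), $X_\mu|_B$ is a closed subset of it, and the resulting topologies agree on overlaps. Thus $X_\mu$ is a locally compact $\Gamma$-space over $U_\mu$.

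Choose $\lambda\le\mu_1<\dots<\mu_r$ such that the sets $U_i=U_{\mu_i}$ cover $\cH$, and write $X_i=X_{\mu_i}$. For $i<j$, let $V_{ij}\to U_i\cap U_j$ be the bundle of eigenspaces with eigenvalues in $(-\mu_j,-\mu_i)$. Put $\kappa_i=-m(l_\beta+\mu_i)$, a locally constant function on $U_i$. It is $\Gamma_0$-invariant, because the spectral flow of $D_\beta$ along $u$ is $\pm\frac12\langle u\cup c_1(\s),[Y]\rangle$. The flow on $W^{\mu_j}_\beta$ is the product of the flow on $W_\beta^{\mu_i}$ and a linear flow. So, for $h<i<j$, we have compatible equivariant identifications over the overlaps:
\begin{equation}\label{eq:twist}
V_{hj}=V_{hi}\oplus V_{ij},\qquad \kappa_j-\kappa_i=\operatorname{rk}V_{ij},\qquad X_j=X_i\times_\cH V_{ij}.
\end{equation}

\subsection{Twisted spaces and their homology}
A \emph{twisted space} $X$ is a collection of second countable locally compact spaces $\pi_i:X_i\to U_i$ with identifications as in \eqref{eq:twist}. A twisted subspace is a collection of locally closed subsets that correspond under these identifications. We define the cochains of $X$ by means of a twisting cochain, a device borrowed from \cite{TT}.

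For a space $Z$, let $\cA_Z$ be the sheaf of Alexander--Spanier cochains \cite{Br}, tensored with the algebra $C^*(EG)$ whose degree $q$ part consists of all functions $G^{q+1}\to\F$. It is a fine resolution of $\F$, it has an associative product, and it is functorial under pull-back. On a $G$-space, its invariant sections compute Borel cohomology.

For $I=(i_0<\dots<i_n)$, put $U_I=\bigcap_aU_{i_a}$. When $n\ge1$, we choose a $\Gamma$-invariant section $\theta_I$ of $\cA$ on $V_{i_0i_n}|_{U_I}$, with support proper over $U_I$ and of degree $\operatorname{rk}V_{i_0i_n}-n+1$. We require that $\theta_{ij}$ represents the equivariant Thom class and that
\begin{equation}\label{eq:MC}
\delta\theta_{i_0\dots i_n}=\sum_{0<a<n}\big(\theta_{i_0\dots\widehat{i_a}\dots i_n}+\theta_{i_0\dots i_a}\cup\theta_{i_a\dots i_n}\big).
\end{equation}
Such cochains exist by induction on $n$. The equations for smaller $n$ show that the right side is a cocycle. For $n=2$ it is exact because Thom classes are multiplicative. For $n>2$ it is exact by the Thom isomorphism, since its degree is less than the rank.

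Define
\[\cC^*(X)=\bigoplus_I\big\{\text{compactly supported sections of $\cA$ on }X_{i_0}|_{U_I}\big\}.\]
We write $f[I]$ for a section $f$ in the summand $I$, and give it the degree $\deg f-n-\kappa_{i_0}$. The differential is
\[d\big(f[I]\big)=\delta f[I]+\sum_{a=1}^nf[i_0\dots\widehat{i_a}\dots i_n]+\sum_{a=1}^n(f\cup\theta_{i_0\dots i_a})[i_a\dots i_n].\]
The products are formed on $X_{i_a}=X_{i_0}\times_\cH V_{i_0i_a}$, and sections are extended by zero. In $d^2$, the terms that do not cancel in pairs are $f$ times the relations \eqref{eq:MC}. Hence $d^2=0$.

\begin{lem}\label{lem:twisted}\leavevmode
\begin{enumerate}
\item The complex $\cC^*(X)$ consists of the compactly supported sections of a bounded below complex $\mathcal K(X)$ of c-soft sheaves on $\cH$. Over $U_i$, the complex $\mathcal K(X)$ is naturally quasi-isomorphic to $R\pi_{i!}\F[\kappa_i]$.
\item For a closed twisted subspace $Z$, restriction $\cC^*(X)/\cC^*(X\setminus Z)\to\cC^*(Z)$ is a quasi-isomorphism.
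\item For the space of Subsection \ref{sub:approx}, $\cC^*(X)$ is a complex of free $\F[\Gamma]$-modules. Up to quasi-isomorphism it does not depend on the $\mu_i$ or the $\theta_I$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula for $d$ defines a differential on the sum $\mathcal K(X)$ of the c-soft sheaves $(\pi_{i_0!}\cA)|_{U_I}$, extended by zero. Fix $\beta$, and let $j$ be the largest index with $\beta\in U_j$. Divide the stalk at $\beta$ by the summand $[j]$, and filter the quotient by the number of indices other than $j$. Deleting $j$ is the identity on stalks, so the associated graded complex is a sum of cones of identity maps. Thus the inclusion of the summand $[j]$ is a quasi-isomorphism at $\beta$. If $\beta\in U_i$ and $i<j$, the summand $[ij]$ gives a homotopy between the inclusion of $[i]$ and the map $f\mapsto(f\cup\theta_{ij})[j]$. The latter is a quasi-isomorphism by the Thom isomorphism. This proves (1), and (2) follows from the corresponding statement for each $X_i$.

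Multiplying cochains by the characteristic functions of the translates of a fundamental domain in $\cH$ shows that each $\cC^q(X)$ is induced from $G$ to $\Gamma$. The factor $C^*(EG)$ makes the inducing module free. Given two disjoint sets of cut-offs, their cochains $\theta_I$ extend to the union by the induction above. By (1), both complexes include quasi-isomorphically into the complex of the union. Any two choices can be compared with a third in this way.
\end{proof}

\begin{definition}
The twisted space $X/\Gamma_0$ over $\mathbb T$, formally desuspended by $n^R$ copies of the sign representation, is denoted by $\SWF_{\Z_2}(Y,\iota,\s)$. Its chain complex with coefficients in an $\F[\Gamma]$-module $M$ is the complex of $\F[G]$-modules
\[C_*(\SWF_{\Z_2};M)=\operatorname{Hom}_{\Gamma_0}\big(\cC^{*+n^R}(X),M\big).\]
Its homology is $\widetilde H_*$. The groups $\widetilde H^{\Z_2}_*$, $c\widetilde H^{\Z_2}_*$ and $t\widetilde H_*^{\Z_2}$ are the homology, cohomology and Tate homology of $G$ with coefficients in this complex, all graded homologically.
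\end{definition}

\begin{remark}\label{rmk:special}
Under \eqref{eq:old}, take $\q=0$ and a single cut-off $\mu$. Linear interpolation joins $\cX_p$ to the approximation used in \cite{KMT,Miy}, through fields converging to $\cX$, so the two Conley indices agree. By Lemma \ref{lem:unstable}(3), our groups are those of \cite{KMT,Miy}. Thus Theorem \ref{thm:main} contains the main theorem of \cite{Xi}.

More generally, suppose that there are equivariant bundles $V_{i\infty}\to U_i$ with $V_{i\infty}=V_{ij}\oplus V_{j\infty}$, such as those given by a real spectral section. Then the spaces $X_i\times_\cH V_{i\infty}$ glue to a single space $X_\infty$. Adding the index $\infty$ in Lemma \ref{lem:twisted} shows that our groups are, up to a shift, the usual ones of the one-point compactification of $X_\infty/\Gamma_0$.

Such bundles need not exist. Take the flat torus $T^3$ with $\iota(x,y,z)=(-x,-y,z)$ and the translation invariant real structure. Then $D_\beta$ has a kernel at exactly one point of the two-torus $\mathbb T$. The small negative eigenline on a circle around this point is a M\"obius band, which rules out a spectral section.
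\end{remark}

\subsection{Continuation}

\begin{lem}\label{lem:continuation}
Let $X$ be constructed from a good perturbation $\q$. For every admissible $\q'$ close to $\q$, there is a choice of convex sets for the decomposition of $\cX_{\q'}$ by $G$-orbits of zeros with the following property. For all large $\lambda'$, the resulting twisted space $X'$ has $\cC^*(X')$ quasi-isomorphic to $\cC^*(X)$ over $\F[\Gamma]$.
\end{lem}

\begin{proof}
Let $\q'$ lie in a small ball around $\q$. By (A2), its complete trajectories in the action window lie in $N$. Apply Lemmas \ref{lem:local} and \ref{lem:broken} after translating by $\Gamma_0$. Each complete trajectory of $\cX_{\q'}$ in $N$ then stays in the action window, starts in some $O_\alpha$, lies in the interior of $N_\alpha$, and ends in some $O_{\alpha'}$ with $\alpha'\le\alpha$. In particular, every $N_J$ is isolating for $\cX_{\q'}$. For admissible $\q'$, we assign the convex set $B_\alpha$ to all zeros in $O_\alpha$. This choice satisfies the required inclusions.

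The approximations of $\cX_{\q'}$ converge to $\cX_\q$ as $\q'\to\q$ and $\lambda\to\infty$. So we can first increase $\lambda$, then move $\q$ linearly to $\q'$, and then increase $\lambda$ to $\lambda'$, using the same $N_\alpha$ and $B_\alpha$ throughout. For large $\lambda'$, the end result is $X'$, since different isolating neighborhoods of one set give the same approximate invariant set. By Lemma \ref{lem:twisted}(3) we may take all $\mu_i\ge\lambda'$. The whole path then defines one twisted space over $\cH$. By Lemma \ref{lem:unstable}(3), restriction to either end is an isomorphism on the cohomology of each fiber. By Lemma \ref{lem:twisted}(1), it is a quasi-isomorphism.
\end{proof}

\section{Relating the approximations to the Floer complex}\label{sec:relate}

\subsection{Stability of zeros and trajectories}
Again let $\cY_n\to\cY$ be semilinear fields.

\begin{lem}\label{lem:zeros}
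Let $x$ be a hyperbolic zero of $\cY$. For large $n$, there are hyperbolic zeros $x_n\to x$ of $\cY_n$ with $m(x_n)=m(x)$. Moreover, there are a neighborhood $O\subset\sW_k$ of $x$ and constants $C,\delta>0$ such that every trajectory $\gamma:[t_1,t_2]\to O$ of $\cY_n$ satisfies
\[\int_{t_1+1}^{t_2-1}e^{2\delta\varrho(t)}\big(\|\gamma-x_n\|_{k+1}^2+\|\dot\gamma\|_k^2\big)\,dt\le C,\qquad \varrho(t)=\min(t-t_1,t_2-t).\]
In particular, $x_n$ is the only complete trajectory of $\cY_n$ in $O$.
\end{lem}

\begin{proof}
The first claim is the inverse function theorem for maps $\sW_{k+1}\to\sW_k$. The difference $\xi=\gamma-x_n$ solves $\dot\xi+A(t)\xi=0$, where $A(t)$ is the average of $\cD\cY_n$ along the segment from $x_n$ to $\gamma(t)$. For small $O$ and large $n$, $A(t)$ is close to $\cD_x\cY$ as an operator $\sW_{k+1}\to\sW_k$. So for small $\delta$ the operator $\partial_t+A(t)-\delta\dot\varrho$, extended by $\partial_t+\cD_x\cY$ outside $[t_1,t_2]$, has a uniformly bounded inverse $\cF\to\cE$. It maps $\min(1,\varrho)e^{\delta\varrho}\xi$, extended by zero, to a bounded element of $\cF$. This gives the estimate.
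\end{proof}

\begin{lem}\label{lem:trajectories}
Let $\gamma$ be a trajectory of $\cY$ between distinct hyperbolic zeros $x,y$. Suppose that $\partial_t+\cD_\gamma\cY$ is onto with kernel $\R\dot\gamma$. For large $n$, there are trajectories $\gamma_n$ of $\cY_n$ from $x_n$ to $y_n$, with surjective linearization, that converge to $\gamma$ uniformly in $\sW_k$. Any other sequence of trajectories from $x_n$ to $y_n$ that converges uniformly to $\gamma$ agrees with $\gamma_n$ for large $n$, up to translation.
\end{lem}

\begin{proof}
We may assume $\dot\gamma(0)\ne0$. Then
\[P\xi=\big(\dot\xi+\cD_\gamma\cY\,\xi,\ \langle\xi(0),\dot\gamma(0)\rangle\big)\]
is an isomorphism $\cE\to\cF\oplus\R$. Let $\zeta$ be a smooth step function from $0$ to $1$, and put $\gamma_n^0=\gamma+(1-\zeta)(x_n-x)+\zeta(y_n-y)$. The error $\dot\gamma^0_n+\cY_n(\gamma_n^0)$ tends to zero on bounded intervals. On the negative end it equals $\cY_n(x_n+\xi)-\cY(x+\xi)$ with $\xi=\gamma-x$, which has norm $o(1)\|\xi\|_{k+1}$. The positive end is similar. By Lemma \ref{lem:zeros}, applied to the constant sequence $\cY$, the error tends to zero in $\cF$.

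Consider the equation for $\gamma_n^0+\eta$, where $\eta\in\cE$ and $\langle\eta(0),\dot\gamma(0)\rangle=0$. Its derivative at $\eta=0$ tends to $P$ in norm. Its second derivative is uniformly bounded near $\eta=0$, because $\cE$ embeds in the bounded continuous paths in $\sW_k$. The inverse function theorem gives $\gamma_n$.

If $\gamma'_n$ is another such sequence, translate it slightly so that $\xi_n=\gamma_n'-\gamma_n$ satisfies $\langle\xi_n(0),\dot\gamma(0)\rangle=0$. By Lemma \ref{lem:zeros}, $\xi_n\in\cE$. It lies in the kernel of an operator that tends to $P$ in norm, so it vanishes for large $n$.
\end{proof}

For the rest of this section, $\q$ is admissible and the Morse sets are the $G$-orbits of zeros. We consider only zeros in the action window. If $x$ is a zero of $\cX$ or $\cX^\sigma$, we write $B_x$ for the convex set of the Morse set it lies in or over, and $x^p$ for the nearby zero of $\cX_p$ or $\cX_p^\sigma$. By equivariance, we may let $\beta$ range over a compact set and $J$ over finitely many lower sets. Statements for large $\lambda$ are uniform in these and in $\mu_i\ge\lambda$. We abbreviate $F=W^{\mu_i}_\beta$ and $\kappa=\kappa_i(\beta)$, and write $F^\sigma$ for the blow-up of $F$.

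\begin{lem}\label{lem:index}
Fix a zero $x$ of $\cX$ or $\cX^\sigma$. For large $\lambda$, the point $x^p$ lies in $F$ or $F^\sigma$ and has the same type as $x$. Its Morse index there is $m(x)+\kappa$.
\end{lem}

\begin{proof}
By uniqueness, $x^p$ is fixed by $G$, or by $s\mapsto-s$, if $x$ is. Its components in $F^\perp$ are killed by $l_\beta$, or by $l_\beta-\Lambda$ in the case of the blown-up spinor. So they vanish once $\lambda>|\Lambda|$. The derivative at $x^p$ is block diagonal, and its block on $F^\perp$ is given by these same operators. That block is joined to $(l_\beta+\mu_i)|_{F^\perp}$ through invertible self-adjoint operators, and $l_\beta+\mu_i$ is positive on $F$. Hence $m(x^p)$ is the finite dimensional Morse index plus $m(l_\beta+\mu_i)=-\kappa$.
\end{proof}

\subsection{Control of the spinorial energy}
The computation below is that of Agmon and Nirenberg; compare \cite[Lemma 10.9.1]{KM} and \cite[Chapter 12]{LM}.

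\begin{lem}\label{lem:energy}
There is a constant $C_0$ such that, for large $\lambda$, every complete trajectory of $\cX_p^\sigma$ in $F^\sigma$ lying over $N_J$ has the following properties.
\begin{enumerate}
\item $\Lambda(t')\le\Lambda(t)+C_0$ for $t\le t'$.
\item At each end, it approaches either an irreducible zero, or the unit sphere of an eigenspace of $L$ over a reducible zero.
\item A bound on $|\Lambda|$ along it gives a bound on $\phi$ in $W_k$ that is independent of $p$ and $\mu_i$.
\end{enumerate}
Part (2) also holds for bounded complete trajectories of $\cX^\sigma$ in $W^\sigma$ lying over $N_J$.
\end{lem}

\begin{proof}
Let $\gamma$ be the blow-down of the trajectory. Write $L=l_\beta+R^++R^-$, where $R^+$ is symmetric and $R^-$ is skew. At a reducible configuration, the form part of $\operatorname{grad}\cL_\q$ is coclosed by gauge invariance, so the Coulomb correction in $\Pi_*$ vanishes. Hence $R^-=0$ there. By (A1), the operator norms on $L^2$ satisfy
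\[\|\dot R^+\|\le C\|\dot\gamma\|_k,\qquad \|R^-\|\le C\|\gamma-a\|_k\]
for any reducible $a$ in a fixed bounded set. Put $\eta=(l_\beta+R^+-\Lambda)\phi$. Then $\dot\phi=-\eta-R^-\phi$, and
\[\dot\Lambda=-2\|\eta\|^2-2\langle R^-\phi,\eta\rangle+\langle\phi,\dot R^+\phi\rangle\le\tfrac12\|R^-\|^2+\|\dot R^+\|.\]
Apply (B2) to $\gamma$, with the neighborhoods of Lemma \ref{lem:zeros}. The right side is uniformly bounded by Lemma \ref{lem:local}, which handles the intervals of bounded length. By Lemma \ref{lem:zeros}, its integral over an interval spent near a reducible zero is uniformly bounded. Near an irreducible zero, $|\Lambda|$ itself is uniformly bounded. This proves (1).

If $\gamma$ tends to a reducible zero at one end, then $\Lambda$ is bounded there and $\dot\Lambda$ is bounded above by an integrable function. So $\Lambda$ converges. Any limit of translates follows the linear flow on the sphere with $\Lambda$ constant, and is therefore an eigenvector. This proves (2), also for $\cX^\sigma$.

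For (3), note that $\phi$ has unit $L^2$ norm and solves $\dot\phi+l_\beta\phi=(\Lambda-R^+-R^-)\phi$. By (A1), the coefficient on the right is bounded on $W_j$ for $0\le j\le k$. Bootstrapping gives the bound.
\end{proof}

Choose an integer $d_0$ such that
\begin{equation}\label{eq:d0}
|m(x)|<d_0-\dim\cH-1\quad\text{for all zeros $x$ of $\cX$.}
\end{equation}
Over a reducible zero $a$, the points of $\frC^s$ have gradings $m(a),m(a)+1,\dots$, and those of $\frC^u$ have gradings $m(a),m(a)-1,\dots$. So, modulo $\Gamma$, only finitely many zeros of $\cX^\sigma$ satisfy $|\gr|\le d_0$. Let $\omega_0$ bound $|\Lambda|$ on them, and let $\nu$ be the number of critical values in the window. Choose
\[\omega>\omega_0+\nu(C_0+2)\]
such that $\pm\omega$ is not an eigenvalue of $L$ at any reducible zero. By Lemmas \ref{lem:energy}(3), \ref{lem:local} and \ref{lem:zeros}, for large $\lambda$ the zeros of $\cX_p^\sigma$ over $N_J$ with $|\Lambda|\le\omega$ are exactly the points $x^p$ with $x$ over $N_J$ and $|\Lambda(x)|<\omega$. We may assume that $|\Lambda(x^p)-\Lambda(x)|<1$ for these.

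Let $\beta$ vary in a small compact subset of $U_i$, and let $S^\sigma$ be the preimage of the family $S_J^p$ in the bundle of blow-ups $F^\sigma$. It is a compact isolated invariant set. The blow-down map on unstable spaces is proper, and it is a homeomorphism on irreducible germs. By Lemma \ref{lem:energy}(2), $S^\sigma$ has a Morse decomposition into sets of two kinds, to which we assign \emph{values}.
\begin{itemize}
\item The \emph{fine} sets are the families $x^p$ with $|\Lambda(x)|<\omega$. The value is $\Lambda(x)$.
\item Over each reducible zero there are two \emph{coarse} sets. They are the unit sphere bundles of the sums of the eigenspaces below $-\omega$ and above $\omega$. Their values are $-\omega$ and $\omega$.
\end{itemize}

\begin{lem}\label{lem:chains}
For large $\lambda$, a chain of connections in $S^\sigma$ from a set of value at most $\omega_0$ to a set of value at least $-\omega_0$ involves only fine sets. The corresponding zeros of $\cX^\sigma$ are joined, in the same order, by broken trajectories.
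\end{lem}

\begin{proof}
A connection raises the value by at most $C_0+2$. If its blow-down is constant, it does not raise the value at all. By (B1), at most $\nu$ connections in a chain have non-constant blow-down. So the value rises by less than $\omega-\omega_0$ along any part of the chain, which excludes both kinds of coarse sets.

A connection between fine sets has $|\Lambda|\le\omega+C_0$, so it is bounded in $W_k$ independently of $p$. By Lemma \ref{lem:energy}(2), the zeros of $\cX^\sigma$ form a Morse decomposition in any closed bounded subset of $W^\sigma$ over $N_J$. Now apply (B1) to $\cX_p^\sigma\to\cX^\sigma$.
\end{proof}

\subsection{The cells}
For $y\in\frC^o\cup\frC^u$ with $\gr(y)\ge-d_0$, let $\be_y\subset X$ be the set of irreducible germs whose lift to the blow-up tends to $y^p$. For $d\ge-d_0$, let $X^d$ be the union of the $\be_y$ with $\gr(y)\ge d$. It is empty for $d\ge d_0$.

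\begin{prop}\label{prop:cells}
For large $\lambda$, the following statements hold.
\begin{enumerate}
\item Each $X^d$ is an open twisted subspace, and $X^d\setminus X^{d+1}$ is the topological disjoint union of the twisted subspaces $\be_y$ with $\gr(y)=d$.
\item The cohomology of $\cC^*(\be_y)$ is $\F$, in degree $\gr(y)$. Restriction to the fiber over any point of $B_y$ is a quasi-isomorphism.
\item The complex $\cC^*(X\setminus X^{-d_0})$ has no cohomology in degrees $\ge-d_0+\dim\cH$.
\end{enumerate}
\end{prop}

\begin{proof}
The identification \eqref{eq:twist} adds to a germ a term $e^{-tl_\beta}w$ with $w\in V_{ij}$, which is $O(e^{\lambda t})$ as $t\to-\infty$. The spinor of a germ in $\be_y$ has norm at least a constant times $e^{\omega t}$. So, if $\lambda>\omega$, adding or subtracting such a term preserves $\be_y$.

Fix $y$, and consider the Morse sets of $S^\sigma$ from which a chain of connections leads to $y^p$, together with $y^p$ itself. By Lemma \ref{lem:unstable}(2), the union of their unstable spaces is open. A reducible Morse set of positive value has only reducible germs, since $\dot s=-\Lambda s$. Every other Morse set has value at most $\omega_0$. By Lemma \ref{lem:chains} and (F2), if such a set leads to $y^p$, then it is $x^p$ for some $x\in\frC^o\cup\frC^u$ with $\gr(x)>\gr(y)$. Hence $\be_y$ has an open neighborhood in $X$ contained in $\be_y\cup X^{\gr(y)+1}$. This proves (1).

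The fiber of $\be_y$ over $\beta\in B_y$ is the unstable manifold of $y^p$ if $y\in\frC^o$. If $y\in\frC^u$, that unstable manifold is a half-space, and the fiber is its interior. By Lemma \ref{lem:index}, the fiber is $\R^{\gr(y)+\kappa}$ in both cases. By the unstable manifold theorem with parameters, $\be_y$ is locally the restriction to $B_y$ of a submersion with these fibers. So $\mathcal K(\be_y)$ has a single cohomology sheaf, namely the constant sheaf on $B_y$ in degree $\gr(y)$. Since $B_y$ is compact and convex, (2) follows.

A fiber of $X\setminus X^{-d_0}$ has a finite filtration by closed sets whose strata are manifolds. They are the reducible unstable manifolds of the reducible zeros $a^p$, and the irreducible parts of the unstable manifolds of the remaining negative eigenspheres over them. The stratum of an eigenvalue has dimension equal to the reducible index of $a^p$ plus the number of eigenvalues not exceeding it, counted with multiplicity. All these strata therefore have smaller dimension than the cells of grading $-d_0$ over $a$, which have dimension $\kappa-d_0$. So the stalks of $\mathcal K(X\setminus X^{-d_0})$ have no cohomology in degrees $\ge-d_0$. This proves (3).
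\end{proof}

\subsection{Identification of the differential}

\begin{prop}\label{prop:differential}
Let $x,y\in\frC^o\cup\frC^u$ satisfy $\gr(x)-1=\gr(y)\ge-d_0$. For large $\lambda$, the coboundary from the cohomology of $\be_y$ to that of $\be_x$ is the coefficient of $y$ in $\hat\partial x$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cells}(2), we may compute in the fiber over a point $\beta\in B_x$. If $\beta\notin B_y$, there is no broken trajectory from $x$ to $y$, and both numbers vanish. So assume that $\beta\in B_y$, take $J=J(\beta)$, and let $S^\sigma$ now denote the invariant set in the single fiber $F^\sigma$.

We first match trajectories. Consider a pair of zeros over $N_J$, with $|\gr|\le d_0$, to which one of the counts $\partial^\bullet_\bullet$ or $\bar\partial^\bullet_\bullet$ applies. In the second case we work inside $\{s=0\}$. By (F2), no broken trajectory with more than one piece joins this pair. By Lemmas \ref{lem:energy} and \ref{lem:broken}, any sequence of approximate trajectories between them with $\lambda\to\infty$ has a subsequence converging, after translation, to a true trajectory. The convergence is uniform on $\R$, because the only complete trajectories near the two endpoints are constant.

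Conversely, Lemma \ref{lem:trajectories} and Proposition \ref{prop:slice} give a unique approximate trajectory near each true one. It lies over $N_J$ and has $\|\phi\|=1$. It has $s\ge0$, since the sign of $s$ is constant. Its components in $F^\perp$ are bounded solutions of the linear equations given by $l_\beta$ and $l_\beta-\Lambda(t)$, so they vanish for large $\lambda$. The linearization is block diagonal, so it remains surjective on $F^\sigma$. Thus the approximate trajectories for this pair are transverse and are in bijection with the true ones.

Now write $e_x,e_y$ for the fibers of $\be_x,\be_y$, and $[\,\cdot:\cdot\,]$ for incidence numbers. If $y\in\frC^o$, then by Lemma \ref{lem:chains} and (F2) no Morse set lies between $x^p$ and $y^p$. Lemma \ref{lem:incidence} shows that $[e_x:e_y]$ is the entry of $\partial^o_o$ or $\partial^u_o$, as required.

Suppose that $y\in\frC^u$. Let $z$ range over the points of $\frC^s$ over $N_J$ with $\gr(z)=\gr(y)$. By Lemma \ref{lem:chains} and (F2), the only possible chains among $x^p$, $y^p$ and the $z^p$ have the forms
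\[x\to z,\qquad z\to y,\qquad x\to y,\qquad x\to z\to y.\]
So the union of their unstable spaces is locally closed in $\cU(S^\sigma)$. Let $e_z$ be the unstable manifold of $z^p$, which lies in $\{s=0\}$. Let $\bar e_y$ and $\bar e_x$ be the boundaries of the unstable manifolds of $y^p$ and $x^p$, where $\bar e_x$ is empty if $x\in\frC^o$. With $q=\gr(y)+\kappa$, the union consists of the cells
\[\bar e_y\ \text{ of dimension }q-1,\qquad e_y,\ e_z,\ \bar e_x\ \text{ of dimension }q,\qquad e_x\ \text{ of dimension }q+1.\]
Reducible trajectories lower $\overline\gr$, so no chain of them leads from $x^p$ to a $z^p$. It follows that the closure of each cell meets only that cell and cells of lower dimension. The square of the cellular differential vanishes, and $[e_y:\bar e_y]=1$, as is $[e_x:\bar e_x]$ when $x\in\frC^u$. Therefore
\[[e_x:e_y]=[\bar e_x:\bar e_y]+\sum_z[e_x:e_z]\,[e_z:\bar e_y].\]
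Lemma \ref{lem:incidence} computes each term on the right. Inside the boundary, it gives the entries of $\bar\partial^u_u$ and $\bar\partial^s_u$. For $[e_x:e_z]$, it gives the entry of $\partial^o_s$ or $\partial^u_s$. The result is the second row of $\hat\partial$ in (F3).
\end{proof}

\section{The equivalence of the two theories}\label{sec:equiv}

\subsection{Main theorem}
From now on, $\check C$ and $\hat C$ denote the Floer complexes in the action window. They are finitely generated and free over $\F[\Gamma]$ in each degree, and they are the full complexes if $\s$ is torsion. Let $\check C^*$ and $\hat C^*$ be the corresponding complexes of finitely supported cochains. The ring $\F[\Gamma_0]$ has finite global dimension, so every acyclic complex of free modules over it is contractible. By Lemma \ref{lem:algebra}(2), $j$ is therefore a homotopy equivalence over $\F[\Gamma_0]$; in the non-torsion case it is the identity. Hence $j^*:\hat C^*\to\check C^*$ is a quasi-isomorphism.

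\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Lemma \ref{lem:continuation}, we may assume that $\q$ is admissible and that $\lambda$ is as large as Section \ref{sec:relate} requires. We must show that $\cC^*(X)$ is quasi-isomorphic to $\hat C^*$ over $\F[\Gamma]$.

The subcomplexes $\Phi^d=\cC^*(X^d)$ give a finite decreasing filtration of $\Phi=\Phi^{-d_0}$. Put $\Phi^d=\Phi$ for $d<-d_0$. By Lemma \ref{lem:twisted}(2) and Proposition \ref{prop:cells}, for $d\ge-d_0$ the cohomology of $\Phi^d/\Phi^{d+1}$ is the module $\hat C^d$, in degree $d$. By Proposition \ref{prop:differential}, the connecting maps are the Floer differential.

Let $Z\subset\Phi$ be the subcomplex whose degree $d$ part consists of the cochains in $\Phi^d$ with differential in $\Phi^{d+1}$. The graded pieces of $Z$ are the canonical truncations $\tau_{\le d}(\Phi^d/\Phi^{d+1})$. So the two natural maps
\[\Phi\longleftarrow Z\longrightarrow\hat C^{\ge-d_0}\]
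are quasi-isomorphisms over $\F[\Gamma]$.

Put $d_1=-d_0+\dim\cH$. By Proposition \ref{prop:cells}(3), the inclusion $\Phi\to\cC^*(X)$ is an isomorphism on cohomology in degrees greater than $d_1$. The same is clearly true of $\hat C^{\ge-d_0}\to\hat C^*$. It remains to see that $\cC^*(X)$ and $\hat C^*$ have no cohomology in degrees at most $d_1$, for then both are quasi-isomorphic to $\tau_{>d_1}Z$.

For $\hat C^*$, this holds because $\check C^*$ vanishes in those degrees, by \eqref{eq:d0}. For $\cC^*(X)$, filter $X$ by the critical value of the zero from which a germ starts. The strata are disjoint unions, over zeros $x$ of $\cX$, of the families of unstable manifolds of $x^p$ over $B_x$. As in Proposition \ref{prop:cells}(2), such a family has cohomology only in degree $m(x)$, and $m(x)>d_1$ by \eqref{eq:d0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $\cC^*(X)$ and $\check C^*$ are free over $\F[\Gamma_0]$, so $\operatorname{Hom}_{\Gamma_0}(-,M)$ computes its derived functor on them. Put
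\[K=\check C\otimes_{\Gamma_0}M,\qquad K'=\hat C\otimes_{\Gamma_0}M.\]
Theorem \ref{thm:chain} and the map $j$ give quasi-isomorphisms
\[C_{*-n^R}(\SWF_{\Z_2};M)\simeq K_*\simeq K'_*\]
over $\F[G]$, which are natural in $M$.

The complex $K$ is bounded below and free over $\F[G]$. So the homology of $G$ with coefficients in it is computed by the coinvariants $K_G=\check C\otimes_\Gamma M$. The complex $K'$ is bounded above, and its terms are free, hence injective, over $\F[G]$. So the cohomology of $G$ is computed by the invariants $(K')^G$. The norm identifies these with $K'_G=\hat C\otimes_\Gamma M$. Under these identifications, $j$ is the norm map from Borel to coBorel homology. Its cone computes Tate homology, and by (F3) it also computes the homology of $\bar C\otimes_\Gamma M$. The shift is immaterial, since Tate homology of $G$ over $\F$ has period one. Finally, $K=\check C\otimes_\Gamma(M\otimes\F_v)$ is the cone of $v$, by Lemma \ref{lem:algebra}(1).

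If $\s$ is torsion, then $\Gamma=\cG^h$, and we have obtained the four isomorphisms. They preserve the absolute grading by \eqref{eq:absolute}. A class of degree one acts on the homotopy side by cap product, which is the connecting map of the sequence in Lemma \ref{lem:algebra}(1). By that lemma and naturality in $M$, the isomorphisms commute with these classes. They generate $H^*(\mathcal B^\sigma;\F)$.

Suppose that $\s$ is not torsion. Then there are no reducible zeros, and a generator of $\cG^h/\Gamma$ shifts $\gr$ by some $d\ne0$. So the Floer group of degree $i$ modulo $d$ is the $i$-th homology of the full Floer complex tensored with $M$ over $\Gamma$. There is a constant $\varkappa\ne0$ such that $\gr-\varkappa\cL_\q$ is $\cG^h$-invariant. This function is bounded on the zeros. The bound is uniform for the admissible perturbations near a given good one, because by (A2) their zeros stay near a compact set modulo $\cG^h$, and spectral flow is locally bounded. For large $E$, the window therefore contains all generators of degrees $i-1$, $i$ and $i+1$. The argument above then gives the isomorphisms in degree $i$.
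\end{proof}

\subsection{The unfolded spectrum}
Let $\s$ be torsion and $\q$ be good, and keep $\beta=0$ fixed. For each finite lower set $J$, take the $G$-equivariant Conley index of $S^p_J\subset W^\mu_0$ for large $\lambda$, and desuspend it by the negative part of $W_0^\mu$. Continuation in $\lambda$ and the attractor maps make these into a direct system $\underline{\SWF}^A_{\Z_2}(Y,\iota,\s)$. This is the construction of \cite{KLS} on the real slice; see also \cite{Tub}. Indeed, the bounded sets used in \cite{KLS} isolate a cofinal sequence of the $S_J$, and the two kinds of approximation are related as in Remark \ref{rmk:special}. The Borel homology of the system is the direct limit of the Borel homologies of its terms.

\begin{proof}[Proof of Corollary \ref{cor:unfolded}]
The proof of Lemma \ref{lem:continuation} gives one ball of perturbations around $\q$ on which all the $N_J$ are isolating. By continuation, we may assume that $\q$ is admissible. Let $\check C_J\subset\check C$ be the subcomplex generated by the zeros over $N_J$.

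Apply Section \ref{sec:relate} and the proof of Theorem \ref{thm:chain} to the space $\cU(S_J^p)$ over the single point $\beta=0$, with $G$ in place of $\Gamma$. Together with Lemma \ref{lem:unstable}(3), this identifies the Borel homology of the $J$-th term with $H_*(\check C_J\otimes_G\F)$, up to a shift independent of $J$.

The cell filtration and all the maps in that proof commute with restriction to a smaller lower set. They are also defined when $\lambda$ varies in a compact interval, and they commute with restriction to its ends. So we obtain an isomorphism of direct systems. Its limit is
\[H_*(\check C\otimes_G\F)=H_*\big(\check C\otimes_\Gamma\F[\Gamma_0]\big)=\widecheck{\HMR}_*\big(Y,\iota,\s;\F[H^1(Y;\Z)^{-\iota^*}]\big).\qedhere\]
\end{proof}

\end{document}
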